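\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\let\rho\varrho
\newcommand\unif{\mathrel{\overset{\scriptscriptstyle ?}{=}}}
\newcommand\seq[1]{\overline{#1}}
\newcommand\cst[1]{\mathsf{#1}}
\newcommand\rn[1]{\textsf{#1}}
\newcommand\Pc{\mathcal{P}_{\mathsf{c}}}

\begin{document}

\title{A Short Completeness Proof for Full Higher-Order Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the higher-order unification
procedure of Vukmirovi\'c, Bentkamp, and Nummelin is complete, for every
selection function and every choice of oracles. The existing proof builds on
Jensen and Pietrzykowski's analysis of the places where two terms disagree.
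Ours uses iteration to turn the value of each head variable, on its own, into
a linear context. Identification then takes the common part of two contexts.
The proof needs three elementary lemmas, and it also shows that iteration is
unnecessary for identification variables.
\end{abstract}

\maketitle

\section{Introduction}

Higher-order unification asks for substitutions that make two simply typed
$\lambda$-terms equal up to $\alpha\beta\eta$-conversion. A solvable problem
need not have a most general unifier, so a theorem prover that needs all
solutions must enumerate a complete set of unifiers. The hard part is the
treatment of flex-flex pairs, whose two sides are both headed by free
variables. Huet's procedure~\cite{Hue75} leaves them unsolved. Jensen and
Pietrzykowski (JP)~\cite{JP76} solve them with three further kinds of binding:
elimination, iteration, and identification.

Vukmirovi\'c, Bentkamp, and Nummelin (VBN)~\cite{VBN21} built an efficient
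procedure from these bindings (Section~\ref{sec:procedure}). It decomposes
constraints, hands subproblems to oracles, and withholds many of the bindings
that JP allow. Their main theorem \cite[Theorem~4.1]{VBN21} says that no
unifier is lost. Their proof, the only one we know of, has eight definitions
and nine lemmas. Five of the lemmas, including those on iteration and
identification, rest on proofs in JP's paper that are not reproduced.

We derive the same theorem from three short lemmas
(Section~\ref{sec:proof}), assuming only the basic normalization theory of the
simply typed $\lambda$-calculus. Like VBN, we fix a unifier and let it choose
the transitions. Three changes make the argument simpler.

First, the choice between iteration and identification no longer depends on a
comparison of two terms. The earlier proof examines the ``opponent pairs'' at
which the values of the two head variables disagree, and iterates until the
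values are in ``simple comparison form.'' We iterate until each value, taken
alone, is a linear context. Two linear contexts with a common instance are two
prefixes of one tree, and identification takes their intersection.

Second, imitation and identification need no weight computation. Each of them
gives a constraint a common head, and the constraint keeps a common head until
it is decomposed or removed. It suffices to count the constraints that have
not reached this stage.

Third, we never change the value of a variable that is already in use. The
unifier is only extended to fresh variables. No renaming is needed, and a
property of a variable's value has to be checked only when the variable is
created.

The proof has two by-products. It shows that the procedure stays complete if
iteration, its only infinitely branching binding, is forbidden for
identification variables. It also covers a boundary case that the earlier
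measure misses (Example~\ref{ex:identity}).

\section{Background}

We write $F,G,H,X,Y$ for free variables, $x,y,z$ for bound variables, and
$\cst{a},\cst{g}$ for constants, all simply typed. A bar denotes a finite
sequence. A bound variable without a binder is \emph{loose}, and a term with
no loose variables is \emph{closed}. We use that $\beta$-reduction terminates
and that every term has a unique $\eta$-long $\beta$-normal form up to
$\alpha$-conversion~\cite{BDS13}. Except when describing the transitions, we
identify a term with this normal form $\lambda\seq x.\,a\,\seq t$. It has
\emph{parameters} $\seq x$, \emph{body} $a\,\seq t$, and \emph{head} $a$. A
head is \emph{flex} if it is a free variable and \emph{rigid} otherwise. A
variable or constant written alone stands for its $\eta$-long form.

A \emph{node} of a term is an occurrence of a subterm $a\,\seq t$ of base
type. The body is the \emph{root} node. The \emph{size} $|t|$ is the number of
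nodes of $t$, so binders do not count. We write $K[u_1,\dots,u_r]$ to single
out disjoint nodes of a term. Replacing them by other terms is textual and may
capture variables.

A \emph{substitution} $\sigma$ gives each free variable $X$ a closed
\emph{value} $\sigma X$ of the same type. It \emph{maps} $X$ if
$\sigma X\neq X$, and $\sigma a=a$ for rigid $a$. Composition is given by
$(\rho\sigma)t=\rho(\sigma t)$. A substitution is \emph{idempotent} if no
mapped variable occurs in the value of a mapped variable; then
$\sigma\sigma=\sigma$.

A \emph{constraint} $s\unif t$ is an unordered pair of terms of equal type.
Because values are closed, a common $\lambda$-prefix of the two sides can be
dropped without changing the unifiers. For a finite multiset $E$ of
constraints, $|E|$ is the total size of all sides. Following VBN, a
\emph{complete set of unifiers} (\emph{CSU}) of $E$ is a set $U$ of unifiers,
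together with a set $W$ of \emph{auxiliary variables} not occurring in $E$,
with the following property: every unifier $\rho$ of $E$ agrees outside $W$
with $\theta\delta$ for some $\delta\in U$ and some $\theta$.

\section{The Unification Procedure}\label{sec:procedure}

This section restates the procedure of \cite[Section~3]{VBN21}. A state
$(E,\sigma)$ consists of a finite multiset of constraints and an idempotent
substitution. The initial state is $(E,\mathrm{id})$. There is a supply $V$ of
infinitely many variables of each type, none of which occurs in the initial
state. A variable leaves the supply when a transition uses it. The variables
still in the supply are \emph{fresh}; they occur in neither $E$ nor $\sigma$.

The transition \rn{Succeed} is $(\varnothing,\sigma)\longrightarrow\sigma$.
In any other state, an arbitrary selection function picks a constraint, say
$E=\{s\unif t\}\uplus E'$. Three \emph{lazy} transitions take priority.
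\rn{Normalize}$_{\alpha\eta}$ makes the $\lambda$-prefixes of $s$ and $t$
equal, by renaming and by $\eta$-expanding the side with the shorter prefix.
\rn{Normalize}$_\beta$ reduces both sides to head normal form.
\rn{Dereference} replaces a head $F$ that is mapped by $\sigma$ with
$\sigma F$. When none of them applies, the selected constraint is
$\lambda\seq z.\,a\,\seq s\unif\lambda\seq z.\,b\,\seq t$ with $a$ and $b$
unmapped, and the following transitions are tried in order:
\begin{description}
\item[\rm\rn{Fail}] Go to $\bot$ if $a$ and $b$ are distinct and rigid.
\item[\rm\rn{Delete}] Go to $(E',\sigma)$ if the two sides are identical.
\item[\rm\rn{OracleSucc}] If an oracle has found a finite CSU of
  $\sigma s\unif\sigma t$ with fresh auxiliary variables, go to
  $(E',\delta\sigma)$ for any $\delta$ in that CSU. As VBN require,
  $\delta\sigma$ must be idempotent.
\item[\rm\rn{OracleFail}] Go to $\bot$ if an oracle has found that
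  $\sigma s\unif\sigma t$ has no unifier.
\end{description}
If none of these applies, the search branches over the remaining two:
\begin{description}
\item[\rm\rn{Decompose}] If $a=b$, go to
  $(\{s_1\unif t_1,\dots,s_k\unif t_k\}\uplus E',\sigma)$, where $k$ is the
  length of $\seq s$.
\item[\rm\rn{Bind}] Go to $(E,\delta\sigma)$ for any
  $\delta\in\Pc(s\unif t)$.
\end{description}

The set $\Pc(s\unif t)$ is drawn from the following \emph{bindings}. Here $F$
has parameters $\seq x=x_1,\dots,x_n$, and $G$ has parameters
$\seq x'=x'_1,\dots,x'_m$. All other free variables are fresh, and everything
must be well typed.
\begin{description}
\item[Imitation and projection]
  $F\mapsto\lambda\seq x.\,c\,(F_1\,\seq x)\cdots(F_k\,\seq x)$. This is an
  imitation if $c$ is a constant and a (Huet-style) projection if $c$ is one
  of the $x_i$. A projection with $k=0$ is \emph{JP-style}.
\item[Elimination]
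  $F\mapsto\lambda\seq x.\,H\,\seq w$, for a proper subsequence $\seq w$ of
  $\seq x$. This $H$ is an \emph{elimination variable}.
\item[Iteration at $x_i$]
  $F\mapsto\lambda\seq x.\,H\,\seq x\,
  \bigl(\lambda\seq y.\,x_i\,(G_1\,\seq x\,\seq y)\cdots
  (G_k\,\seq x\,\seq y)\bigr)$, for a sequence $\seq y$ of any length and any
  types, where $k$ is the arity of $x_i$.
\item[Identification]
  $F\mapsto\lambda\seq x.\,H\,\seq x\,(F_1\,\seq x)\cdots(F_m\,\seq x)$ and
  $G\mapsto\lambda\seq x'.\,H\,(G_1\,\seq x')\cdots(G_n\,\seq x')\,\seq x'$.
  This $H$ is an \emph{identification variable}.
\end{description}
Which bindings belong to $\Pc(s\unif t)$ depends on the heads:
\begin{itemize}
\item For two rigid heads, none.
\item For a flex head $F$ and a rigid head $b$, the imitation of $b$ if $b$ is
  a constant, and the projections for $F$ unless $F$ is an identification
  variable.
\item For two distinct flex heads, their identification, the iterations for
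  each, and the JP-style projections for each that is not an identification
  variable.
\item For the same flex head $F$ on both sides, none if $F$ is an elimination
  variable. Otherwise, the eliminations for $F$ and the iterations for $F$ at
  parameters of functional type.
\end{itemize}

Every substitution returned is a unifier. Indeed, for each transition from
$(E_1,\sigma_1)$ to $(E_2,\sigma_2)$, an instance of $\sigma_2$ that unifies
$E_2$ is an instance of $\sigma_1$ that unifies $E_1$.

\subsection*{Laziness}
VBN set the lazy transitions aside in their proof. We record why this is
harmless. Lazy transitions change neither $\sigma$ nor the normal form of
$\sigma E$, and once they stop, $a$ and $b$ are the heads of $\sigma s$ and
$\sigma t$.

They always stop. The lengths of the $\lambda$-prefixes never decrease and are
bounded by the types, so they are eventually constant. From then on,
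\rn{Normalize}$_{\alpha\eta}$ fires at most once per constraint. Now consider
the terms obtained by substituting $\sigma$ into $E$ without normalizing.
\rn{Normalize}$_\beta$ $\beta$-reduces these terms, which can happen only
finitely often. By idempotence, \rn{Dereference} leaves them unchanged and
removes one occurrence of a mapped variable from $E$.

\section{Proof of Completeness}\label{sec:proof}

\begin{thm}\label{thm:main}
Fix any selection function and any oracles. Let $\rho$ be a unifier of $E$,
and let $V$ be the initial supply. There are a derivation
$(E,\mathrm{id})\longrightarrow^*\sigma$ and a substitution $\theta$ such that
$\rho X=\theta\sigma X$ for every free variable $X\notin V$. Thus the
substitutions returned by the procedure form a CSU of $E$. Moreover, the
derivation can be chosen to contain no iteration for an identification
variable.
\end{thm}

Each binding splits the value of a head variable into pieces, which become the
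values of the fresh variables. To choose the binding, we look at the outermost
places where that value uses its parameters.

\begin{defi}
Let $f$ be a term. The \emph{scope} of a node is the list of the variables
bound above it within the body of $f$, outermost first. A \emph{port} is an
outermost node headed by a parameter of $f$. A port is a \emph{hole} if it has
the form $x\,\seq y$, where $\seq y$ is its scope, and no other port has head
$x$. The remaining ports are \emph{defects}, and $d(f)$ is their total size.
The term $f$ is
\begin{itemize}
\item \emph{projective} if its root is a port;
\item a \emph{linear context} if it has no defects;
\item \emph{transparent} if every parameter occurs in its body and every
  defect is a parameter of base type.
\end{itemize}
\end{defi}

For instance, in
$\lambda x_1x_2.\,\cst g\,(\lambda y.\,x_1\,y)\,(\lambda y.\,x_2)$ the port
$x_1\,y$ is a hole and the port $x_2$ is a defect. This term is transparent
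but not a linear context. The $\eta$-long form of a rigid head is transparent
and nonprojective.

Ports are disjoint, so $d(f)\le|f|$. The root has empty scope, so it is a hole
exactly when $f$ has the form $\lambda\seq x.\,x_i$ with $x_i$ of base type.
Finally, ports have base type, so substituting into them creates no redex
above them. Hence, if $f\,\seq s$ has base type, then
\begin{equation}\label{eq:star}\tag{$\star$}
\text{$f\,\seq s$ is the body of $f$ with each port replaced by its instance
under $\seq x\mapsto\seq s$.}
\end{equation}

\begin{lem}[Decomposition]\label{lem:dec}
Let $f$ be transparent, and let $f\,\seq s=f\,\seq t$ be of base type. Then
$s_i=t_i$ for all $i$. Moreover, either $\sum_i|s_i|<|f\,\seq s|$, or
$f=\lambda x.\,x$ with $x$ of base type.
\end{lem}

\begin{proof}
Every port has the form $x_i\,\seq y$, where $\seq y$ is its scope or is
empty. So no parameter occurs strictly below a port, and each $x_i$ heads a
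port. By \eqref{eq:star}, the terms $f\,\seq s$ and $f\,\seq t$ contain
$s_i\,\seq y$ and $t_i\,\seq y$ at that position. These are the bodies of
$s_i$ and $t_i$ with their parameters renamed to $\seq y$, so $s_i=t_i$. The
positions for different $i$ are disjoint, which gives the strict inequality
unless the root is a port. In that case the root is a bare parameter and the
only port, so $f=\lambda x.\,x$.
\end{proof}

\begin{lem}[Iteration]\label{lem:iter}
Let $f=\lambda\seq x.\,K[x_i\,u_1\cdots u_k]$ be closed, where the displayed
node is a defect with scope $\seq y$. Put
$h=\lambda\seq x\,z.\,K[z\,\seq y]$ and $g_j=\lambda\seq x\,\seq y.\,u_j$.
These terms are closed, $h$ is projective only if $f$ is, and
\[
f=\lambda\seq x.\,h\,\seq x\,
  \bigl(\lambda\seq y.\,x_i\,(g_1\,\seq x\,\seq y)\cdots
  (g_k\,\seq x\,\seq y)\bigr),
\qquad
d(h)+\sum_j d(g_j)<d(f).
\]
\end{lem}

\begin{proof}
The equation holds by $\beta$-reduction. The ports of $h$ are those of $f$,
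except that the chosen defect has become the hole $z\,\seq y$. In particular,
the root is a port of $h$ only if it is a port of $f$. Holes of $f$ remain
holes, so $d(h)\le d(f)-1-\sum_j|u_j|$. Finally, $d(g_j)\le|g_j|=|u_j|$.
\end{proof}

\begin{lem}[Identification]\label{lem:id}
Let $f$ and $g$ be closed nonprojective linear contexts with disjoint
parameters $x_1,\dots,x_n$ and $x'_1,\dots,x'_m$. Let $f\,\seq s=g\,\seq t$ be
of base type. Then there are closed terms $h$, $f_j$, $g_i$, where $h$ is a
nonprojective linear context, such that
\[
f=\lambda\seq x.\,h\,\seq x\,(f_1\,\seq x)\cdots(f_m\,\seq x),
\qquad
g=\lambda\seq x'.\,h\,(g_1\,\seq x')\cdots(g_n\,\seq x')\,\seq x'.
\]
\end{lem}

\begin{proof}
Descend through the two bodies together, naming corresponding binders alike.
On each branch, stop at the first position that is a port of $f$ or of $g$.
Before that position the bodies agree, because by \eqref{eq:star} both agree
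with $f\,\seq s=g\,\seq t$. Thus
\[
f=\lambda\seq x.\,K[u_1,\dots,u_r],\qquad
g=\lambda\seq x'.\,K[v_1,\dots,v_r],
\]
where $K$ contains the root and no parameter. For each $l$, the nodes $u_l$
and $v_l$ have the same scope $\seq y_l$, and at least one of them is a hole.
Choose such a hole $e_l\in\{u_l,v_l\}$. The $e_l$ have distinct heads, so
\[
h=\lambda\seq x\,\seq x'.\,K[e_1,\dots,e_r]
\]
is a nonprojective linear context. If $e_l=x_i\,\seq y_l$, put
$g_i=\lambda\seq x'\,\seq y_l.\,v_l$. If $e_l=x'_j\,\seq y_l$, put
$f_j=\lambda\seq x\,\seq y_l.\,u_l$. Nothing is defined twice. Let the
remaining $f_j$ and $g_i$ be free variables of the right types.

Substituting $f_j\,\seq x$ for each $x'_j$ turns every $e_l$ into $u_l$, which
gives the first equation. The second is symmetric.
\end{proof}

It remains to state the invariant and the measure.

\begin{defi}
A substitution $\rho$ \emph{guides} a state $(E,\sigma)$ of a derivation if
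\begin{itemize}
\item $\rho$ unifies $E$ and $\rho\sigma=\rho$;
\item $\rho X$ is transparent for each elimination variable $X$ introduced so
  far; and
\item $\rho X$ is a nonprojective linear context for each identification
  variable $X$ introduced so far.
\end{itemize}
A constraint of $\sigma E$ is \emph{settled} if its sides have the same head
$a$ and $\rho a$ is nonprojective. The \emph{measure} of a guided state is the
following tuple of natural numbers, ordered lexicographically:
\begin{enumerate}
\item[\textbf{A}:] $|\rho E|$;
\item[\textbf{B}:] the number of unsettled constraints of $\sigma E$;
\item[\textbf{C}:] the sum of $d(\rho X)$ over the free variables $X$ of
  $\sigma E$;
\item[\textbf{D}:] $|\sigma E|$.
\end{enumerate}
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ guide $(E,\sigma)$, with $E\neq\varnothing$. We show that the
procedure can reach a state of smaller measure, guided by a substitution
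$\rho'$ that differs from $\rho$ only on fresh variables. This suffices. The
given unifier guides the initial state, so we eventually reach a state
$(\varnothing,\sigma)$ with a guide $\theta$ that agrees with the given
unifier outside $V$. Then \rn{Succeed} applies, and $\theta\sigma=\theta$.

Any $\rho'$ that differs from $\rho$ only on fresh variables still guides
$(E,\sigma)$ and satisfies $\rho'E=\rho E$, because fresh variables occur in
neither $E$ nor $\sigma$.

Run lazy transitions until they stop. Since $\rho E=\rho\sigma E$, this
preserves the guide and the measure. Write the $\sigma$-instance of the
selected constraint as $a\,\seq s\unif b\,\seq t$, dropping the common prefix.
It is unified by $\rho$, so \rn{Fail} and \rn{OracleFail} do not apply. If
\rn{Delete} applies, take $\rho'=\rho$; then \textbf{A} decreases.

If \rn{OracleSucc} applies, its CSU contains a $\delta$ such that some
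instance $\rho'=\theta\delta$ differs from $\rho$ only on fresh variables.
Then $\rho'=\rho'\sigma=\theta(\delta\sigma)$. Since $\delta\sigma$ is
idempotent, $\rho'(\delta\sigma)=\rho'$. So $\rho'$ guides the new state, and
\textbf{A} decreases.

Otherwise, we may use \rn{Decompose} or \rn{Bind}. Whenever we use a binding
$\delta$, we define $\rho'$ on its fresh variables so that, for each $X$
mapped by $\delta$,
\begin{enumerate}
\item[(i)] $\rho'\delta X=\rho X$; and
\item[(ii)] if $\rho X$ is nonprojective, then so is $\rho'c$, where $c$ is
  the head of $\delta X$.
\end{enumerate}
By (i), $\rho'\delta\sigma=\rho'\sigma=\rho'$. So $\rho'$ guides the new
state, provided that a new elimination or identification variable gets a value
of the required kind. Component \textbf{A} is unchanged. By (ii), settled
constraints stay settled, so \textbf{B} does not increase. The sum \textbf{C}
loses the variables mapped by $\delta$ and gains at most the fresh variables
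of $\delta$.

Put $f=\rho a$ and $g=\rho b$, so that
$f\,(\rho\seq s)=g\,(\rho\seq t)$. Take the first of the following cases that
applies, exchanging the two sides if necessary.

\begin{enumerate}
\item \emph{Both heads are flex and $f$ has a defect, whose head is of
  functional type if $a=b$.}
  Then $a$ is not an identification variable. If $a=b$, it is not an
  elimination variable either, since $f$ is not transparent. So the iteration
  of Lemma~\ref{lem:iter} is available. With $\rho'H=h$ and $\rho'G_j=g_j$,
  the lemma gives (i) and (ii) and shows that \textbf{C} decreases.

\item \emph{The heads are equal and $f$ is transparent.}
  Apply \rn{Decompose} and keep $\rho'=\rho$. The new constraints of
  $\sigma E$ are the pairs $s_i\unif t_i$, except that trivial pairs
  $y\unif y$ are omitted if the selected constraint was not $\eta$-long. By
  Lemma~\ref{lem:dec}, $\rho$ unifies them, and either \textbf{A} decreases or
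  $f=\lambda x.\,x$. In the latter case, the unsettled constraint
  $a\,s_1\unif a\,t_1$ is replaced by $s_1\unif t_1$. Then \textbf{A},
  \textbf{B}, and \textbf{C} do not increase, and \textbf{D} decreases.

\item \emph{The heads are equal.}
  Since $f=\lambda\seq x.\,u$ is not transparent, $a$ is flex and is not an
  elimination variable. Since case~1 does not apply, every defect is a
  parameter of base type. So the parameters that occur in $u$ form a proper
  subsequence $\seq w$ of $\seq x$. Apply the elimination for $\seq w$, with
  $\rho'H=\lambda\seq w.\,u$. This term has the same ports and defects as $f$
  and is transparent. So (i) and (ii) hold, and \textbf{C} does not increase.
  The binding merely erases arguments of $a$, so \textbf{D} decreases.

\item \emph{The head $a$ is flex, and either $b$ is rigid or
  $f=\lambda\seq x.\,x_i$ with $x_i$ of base type.}
  Write $f=\lambda\seq x.\,c\,u_1\cdots u_k$. Use the binding
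  $a\mapsto\lambda\seq x.\,c\,(F_1\,\seq x)\cdots(F_k\,\seq x)$, with
  $\rho'F_j=\lambda\seq x.\,u_j$. Conditions (i) and (ii) are immediate.

  If $f$ is nonprojective, then $b$ is rigid and $c=b$ by \eqref{eq:star}.
  Since $f$ is closed, $b$ is a constant, so the binding is an available
  imitation. It settles the selected constraint, and \textbf{B} decreases.

  If $f$ is projective, then $a$ is not an identification variable, so the
  binding is an available projection; it is JP-style if $b$ is flex. If $k>0$,
  the root of $f$ is a defect. Then
  $d(f)=1+\sum_j|u_j|>\sum_j d(\rho'F_j)$, and \textbf{C} decreases. If $k=0$,
  the binding replaces each node headed by $a$ with one of its arguments. Then
  \textbf{C} does not increase, and \textbf{D} decreases.

\item \emph{None of the above.}
  The heads are distinct, so they are not both rigid. As case~4 does not
  apply, both are flex. As case~1 does not apply, $f$ and $g$ are linear
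  contexts, and by case~4 again they are nonprojective. Apply the
  identification for $a$ and $b$, with the values $\rho'H=h$, $\rho'F_j=f_j$,
  and $\rho'G_i=g_i$ from Lemma~\ref{lem:id}. The lemma gives (i), (ii), and
  the required property of $\rho'H$. The selected constraint becomes settled,
  so \textbf{B} decreases.
\end{enumerate}
Iteration was used only in case~1, and never for an identification variable.
\end{proof}

\subsection*{Examples}

\begin{exa}
Consider $F\,\cst a\unif G\,\cst a$ without oracles, and let
$\rho F=\lambda x.\,\cst g\,x\,x$ and
$\rho G=\lambda x'.\,\cst g\,x'\,\cst a$. Both ports of $\rho F$ are defects.
Iterating on the second binds $F$ to $\lambda x.\,F'\,x\,x$, where $F'$ gets
the linear context $\lambda x\,z.\,\cst g\,x\,z$ as its value. Identifying
$F'$ and $G$ gives $H$ the value $\lambda x\,z\,x'.\,\cst g\,x\,z$, and gives
$G_1$ and $G_2$ the values $\lambda x'.\,x'$ and $\lambda x'.\,\cst a$.
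Eliminating the unused parameter $x'$ of $H$ and decomposing leaves
$\cst a\unif G_1\,\cst a$ and $\cst a\unif G_2\,\cst a$. A projection and an
imitation solve these.
\end{exa}

\begin{exa}\label{ex:identity}
Consider $F\,X\unif F\,Y$ with $\rho F=\lambda x.\,x$ and
$\rho X=\rho Y=\cst a$. Decomposition yields $X\unif Y$, and $\rho E$ is
$\{\cst a\unif\cst a\}$ both before and after. Case~3 of VBN's proof asserts
that $\rho E$ shrinks at such a step, but here no component of their measure
decreases. This is a small gap in the proof and does not affect the theorem.
Component \textbf{D} covers it.
\end{exa}

\section{Discussion and Related Work}

Earlier completeness proofs fall into two groups, according to how they treat
flex-flex pairs.

The first group uses JP's bindings and is the closest to this work. It
includes the proofs of JP~\cite{JP76} and VBN~\cite{VBN21}; our description of
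the former follows the account in the latter. We owe several ideas to them.
Holes are a variant of JP's $\omega$-simple occurrences, and $d$ plays the
role of their bound weight. Lemmas~\ref{lem:iter} and~\ref{lem:id} are
counterparts of JP's Lemmas~3.10 and~3.13, and they use the bindings as JP
intended. Transparency and Lemma~\ref{lem:dec} correspond to VBN's treatment
of base-simple occurrences. Component \textbf{A} and the idea of keeping
invariants for elimination and identification variables are also VBN's.
Representing a hole by a variable applied to its scope is the familiar device
of lifting or raising~\cite{Pau86,Mil92}.

What is new is the criterion for iteration and the organization around it.
Being a linear context is a property of one term, so we need no opponent
pairs, no simple comparison form, and no lemma relating them to unifiers.
Counting unsettled constraints replaces JP's free weight and leaves
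Lemma~\ref{lem:id} with no inequality to prove. Component \textbf{D} replaces
their count of parameters. The price is that our derivation may iterate where
theirs would already identify. This affects only which branch the proof
exhibits, since the search tree is the same.

The second group concerns other procedures. Huet~\cite{Hue75} postpones
flex-flex pairs, and Snyder and Gallier~\cite{SG89} solve them by guessing a
head symbol. The method of letting a fixed unifier steer the derivation, and
the construction in our case~4, come from this tradition. Their arguments do
not give Theorem~\ref{thm:main}, because $\Pc$ offers no imitation for
flex-flex pairs. More recently, Kudasov~\cite{Kud23} proved completeness of a
related procedure for equational unification in second-order abstract syntax.
Niederhauser and Middeldorp~\cite{NM26} did so for deterministic higher-order
patterns, where flex-flex pairs have most general unifiers.

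\section{Conclusion}

We proved the completeness of VBN's procedure, with arbitrary selection
functions and oracles, without relying on JP's lemmas. Iteration turns values
into linear contexts, identification intersects them, and elimination prepares
them for decomposition. Since the intersection of two linear contexts is again
a linear context, identification variables never need iteration. We have not
measured the effect of this restriction on an implementation.

\end{document}
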